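\documentclass[12pt,leqno,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\khat}{{\widehat{\kk}}}
\newcommand{\fock}{\mathcal{F}}
\newcommand{\ev}{\varepsilon}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\otM}{\otimes_{\mathrm{M}}}
\newcommand{\otW}{\mathbin{\overline{\otimes}}}
\newcommand{\wh}{\widehat}
\newcommand{\ppi}{\widetilde{\pi}}

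\begin{document}

\begin{center}
{\Large Thermalisation of quantum random walks\\[0.5ex]
by dominated convergence}\\[1.5ex]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
A short, self-contained proof is given of Belton's convergence theorem
for quantum random walks with particles in a faithful normal state
(2010, \textit{Comm.\ Math.\ Phys.}~\textbf{300}, 317--329). The walk
and its limit are written as integrals of the same form over the
finite subsets of the half line. All three modes of convergence then
follow from the Cauchy--Schwarz inequality and dominated convergence,
without quantum stochastic integration.
\end{abstract}

{\footnotesize\textit{Key words:} quantum random walk; thermalisation;
repeated interactions; quantum stochastic cocycle; Guichardet space.

\textit{MSC 2020:} 81S25 (primary); 46L07, 46L53, 60F17 (secondary).

}

\section{Introduction}

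When a quantum system meets a fresh particle at each multiple of a
step size $\tau$, its evolution is a quantum random walk. Attal and
Joye \cite{AtJ07} found that, for thermal particles and a coupling of
dipole type, the limit as $\tau \to 0+$ is driven by unexpectedly few
noises. Belton \cite[Theorem~3.9]{Blt10b} proved the general result
behind this effect: for particles in any faithful normal state,
suitably scaled walks on an operator space converge to a quantum
stochastic cocycle whose generator has no gauge part. On each
exponential vector the convergence holds in norm, or even in
completely bounded norm, uniformly on compact intervals of time.

The proof in \cite{Blt10b} is an algebraic reduction to the theorem
for particles in the vacuum state \cite[Theorem~7.6]{Blt10a}, which
contains all the analysis. There, the walk and the cocycle are given
Wiener--It\^o decompositions. The terms are compared by means of the
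vacuum-adapted calculus and the modified multiple quantum stochastic
integrals of \cite{Blt08}, and the result is then transferred to
processes which are adapted in the usual sense.

The whole theorem is proved below without these tools, and without
quoting any convergence result for walks. The matrix elements of the
cocycle are time-ordered exponentials, that is, integrals over all
finite sets $\sigma \subseteq \R_+$. Those of the walk are integrals
of the same form, over the sets which have at most one point in each
time step. Any fixed $\sigma$ has this property once $\tau$ is small,
so the integrands converge. To pass from matrix elements to norms, it
is enough to observe that the test vectors in these integrals are
themselves exponential vectors, for a Fock space with one extra
direction which accounts for time. Their inner products are a constant
multiple of the original ones, so the Cauchy--Schwarz inequality
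applies directly.

Several ingredients are borrowed. Term-by-term comparison of two
series is the plan of \cite{Blt10a}, and Lemma~\ref{lem:powers} is a
version of an elementary lemma found there. The scaling calculation in
Section~\ref{sec:thermal} condenses that of \cite{Blt10b}, and the
direct-sum argument after it is \cite[Lemma~2.13]{Blt10a}, where
Skalski is credited. Integration over finite sets is due to Guichardet
\cite{Gui72}, and the series for matrix elements of a cocycle is
standard \cite{Lin05}. Lemma~\ref{lem:cs} and
formula~(\ref{eqn:cocycle}) are Hilbert-space relatives of Belavkin's
Fock-scale estimates and of his representation of quantum stochastic
evolutions by chronological products on a Fock space with indefinite
metric \cite{Bel91,Bel92}. Removal of multiply occupied time steps,
followed by dominated convergence, also appears in Wang's work on
continuous strategic codes \cite{Wan26}. The contribution here is to
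put the walk and the cocycle in one form, for which a single
elementary estimate suffices.

There are other approaches to the vacuum theorem. Sahu \cite{Sah05}
worked on von~Neumann algebras with quantum stochastic calculus, and
Das and Lindsay \cite{DaL15} extended Belton's scheme to Banach
algebras. Bouten and van~Handel \cite{BvH08} used the Trotter--Kato
theorem. Belton, Gnacik and Lindsay \cite{BGL18} gave a simple proof
using semigroup decomposition and Euler's formula, and noted that the
method adapts to mappings. The last two papers are concerned with
strong convergence of operator cocycles, and the semigroups in them
describe matrix elements between exponential vectors. The theorem
considered here requires a norm estimate, with no assumption of
unitarity or contractivity.

Section~\ref{sec:prelim} contains the definitions and three short
lemmas. The two integral formulae and the convergence argument are in
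Section~\ref{sec:conv}, and Belton's theorem, Theorem~\ref{thm:main},
is obtained in Section~\ref{sec:thermal}. Section~\ref{sec:egs}, which
is not needed for the proof, shows that the same estimate gives a
sharp rate of convergence.

\subsection{Conventions and notation}

Hilbert spaces are complex, and inner products are conjugate linear on
the left. For a vector $x$, the operator $E_x$ sends $u$ to
$u \otimes x$, and $E^x := E_x^*$. The ultraweak tensor product is
written $\otW$ and the completely bounded norm $\| \cdot \|_\cb$.
Strong convergence of maps means pointwise convergence in norm. The
set $S$ has indicator function $1_S$ and cardinality $\# S$.
Throughout, $\h$ is a Hilbert space, $\V$ is a closed subspace of
$B(\h)$ and the time horizon $T \in \R_+ := [0,\infty[$ is fixed but
arbitrary. Results in \cite{Blt10b} are numbered as in its arXiv
version.

\section{Preliminaries}\label{sec:prelim}

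\subsection{Quantum random walks}

\begin{defn}
Let $\HH$ be a non-zero Hilbert space. The \emph{matrix space}
$\V \otM B(\HH)$ consists of those $A \in B(\h \otimes \HH)$ with
$E^x A E_y \in \V$ for all $x$, $y \in \HH$. For a linear map $\theta$
from $\V$ to an operator space, let $\|\theta\|_{\HH\rb}$ equal
$(\dim \HH) \|\theta\|$ if $\dim \HH < \infty$ and $\|\theta\|_\cb$
otherwise. If this is finite then $\theta$ is \emph{$\HH$ bounded},
and its \emph{lifting} \cite{LiW01} to $\V \otM B(\HH)$ is given by
\[
E^x (\theta \otM I_{B(\HH)})(A) E_y = \theta( E^x A E_y )
\qquad \forall\, x, y \in \HH.
\]
On compression to a finite-dimensional subspace of $\HH$, the lifting
just applies $\theta$ to each entry of a matrix. Hence it exists, and
$\|\theta \otM I_{B(\HH)}\|_\cb \leq \|\theta\|_\cb$.
\end{defn}

\begin{defn}
A \emph{generator over $\HH$} is an $\HH$-bounded map
$\theta : \V \to \V \otM B(\HH)$. Its \emph{quantum random walk} is
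given by $\theta^{(0)} := I_\V$ and
$\theta^{(j+1)} := (\theta^{(j)} \otM I_{B(\HH)}) \circ \theta$. Thus,
with $\theta^x_y := E^x \theta(\cdot) E_y \in B(\V)$,
\begin{equation}\label{eqn:entries}
E^{x_1 \otimes \cdots \otimes x_j} \theta^{(j)}(\cdot)
E_{y_1 \otimes \cdots \otimes y_j} =
\theta^{x_1}_{y_1} \circ \cdots \circ \theta^{x_j}_{y_j}.
\end{equation}
\end{defn}

\begin{notn}
Three \emph{modes} of convergence $\theta_n \to \theta$ for generators
over $\HH$ will be treated together. Each comes with a seminorm
$|\cdot|$ for operator-valued maps $\chi$ on $\V$.
\begin{itemize}
\item[(a)] $\dim \HH < \infty$ and $\theta_n \to \theta$ strongly.
Here $|\chi| := \|\chi(a)\|$, for any fixed $a \in \V$ with
$\|a\| \leq 1$.
\item[(b)] $\dim \HH < \infty$ and $\|\theta_n - \theta\| \to 0$. Here
$|\chi| := \|\chi\|$.
\item[(c)] The maps are completely bounded and
$\|\theta_n - \theta\|_\cb \to 0$. Here $|\chi| := \|\chi\|_\cb$.
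\end{itemize}
\end{notn}

\begin{lem}\label{lem:powers}
If $\theta_n \to \theta$ in one of these modes then there exists
$C \geq 1$ such that, for all $j \geq 0$,
\[
\sup_n |\theta_n^{(j)}| \leq C^j, \qquad |\theta^{(j)}| \leq C^j
\qquad \mbox{and} \qquad
\lim_{n \to \infty} |\theta_n^{(j)} - \theta^{(j)}| = 0.
\]
\end{lem}
\begin{proof}
In mode (c), let $C \geq 1$ bound the $\cb$ norms of the generators
and use induction: the operation
$(\chi, \theta) \mapsto (\chi \otM I_{B(\HH)}) \circ \theta$ is
bilinear and contractive for the $\cb$ norm.

In modes (a) and (b), the norms of the generators have a bound
$c \geq 1$, by uniform boundedness. Choose an orthonormal basis
of~$\HH$. By (\ref{eqn:entries}), the map $\theta_n^{(j)}$ has
$(\dim \HH)^{2j}$ entries, each a composition of $j$ entries of
$\theta_n$. On bounded subsets of $B(\V)$, composition is jointly
continuous for both the strong and the norm topology, so the claim
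holds with $C = (\dim \HH)^2 c$.
\end{proof}

\subsection{Toy and Boson Fock space}

\begin{notn}
Let $\omega$ be a unit vector in a Hilbert space $\khat$ and let $P$
be the orthogonal projection onto $\kk := \{\omega\}^\perp$. The Boson
Fock space $\fock$ is the closed linear span of the exponential
vectors $\ev(f)$, where $f \in L^2(\R_+;\kk)$ and
$\langle \ev(g), \ev(f) \rangle = e^{\langle g, f \rangle}$.

A step size $\tau > 0$ divides $\R_+$ into the \emph{cells}
$J_i := [i\tau, (i+1)\tau[$. Let $f_{(i)}$ be the mean value of $f$ on
$J_i$ and let $f_\tau := \sum_i 1_{J_i} f_{(i)}$. The map
$f \mapsto f_\tau$ is an orthogonal projection. As $\tau \to 0+$ it
converges strongly to the identity, since it does so on continuous
functions of compact support.

The \emph{toy Fock space} $\Gamma$ is the tensor product of countably
many copies of $\khat$, stabilised by $\omega$. The usual co-isometry
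$D_\tau : \fock \to \Gamma$ \cite{Blt08} is given by
\[
D_\tau \ev(f) = \bigotimes_{i \geq 0} ( \omega + \tau^{1/2} f_{(i)} ).
\]
\end{notn}

\begin{notn}
Let $\Sigma$ be the collection of finite sets
$\sigma = \{ s_1 < \cdots < s_l \} \subseteq \R_+$. For each
$l \geq 1$ the $l$-point sets form a simplex, which is given Lebesgue
measure, and the empty set is given mass one. For
$F \in L^2(\R_+;\khat)$, let
$F(\sigma) := F(s_1) \otimes \cdots \otimes F(s_l)$, with
$F(\emptyset) := 1$. By symmetry,
\begin{equation}\label{eqn:exp}
\int_\Sigma \langle F(\sigma), F'(\sigma) \rangle \rd\sigma =
\sum_{l \geq 0} \frac{\langle F, F' \rangle^l}{l!} =
e^{\langle F, F' \rangle}.
\end{equation}
For $f \in L^2(\R_+;\kk)$, let $\wh{f} := 1_{[0,T]} \, \omega + f$, so
that $\langle \wh{g}, \wh{f} \rangle = T + \langle g, f \rangle$.
\end{notn}

The next lemma is the only estimate on Fock space that is required.

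\begin{lem}\label{lem:cs}
Let $X \in B(\h; \h \otimes \fock)$ and
$Z(\sigma) \in B(\h; \h \otimes \khat^{\otimes \#\sigma})$ satisfy
\[
E^{\ev(g)} X = \int_\Sigma E^{\wh{g}(\sigma)} Z(\sigma) \rd\sigma
\qquad \forall\, g \in L^2(\R_+;\kk).
\]
If $\|Z(\sigma)\| \leq z(\sigma)$ for all $\sigma$, where
$z \in L^2(\Sigma)$, then $\|X\| \leq e^{T/2} \|z\|_{L^2(\Sigma)}$.
\end{lem}
\begin{proof}
Given a finite sum $\zeta = \sum_i u_i \otimes \ev(g_i)$, let
$\wh{\zeta}(\sigma) := \sum_i u_i \otimes \wh{g_i}(\sigma)$.
By~(\ref{eqn:exp}),
\[
\int_\Sigma \|\wh{\zeta}(\sigma)\|^2 \rd\sigma =
\sum_{i,j} \langle u_i, u_j \rangle e^{T + \langle g_i, g_j \rangle}
= e^T \|\zeta\|^2.
\]
Hence, for all $v \in \h$, the Cauchy--Schwarz inequality gives
\[
|\langle \zeta, X v \rangle| = \Bigl| \int_\Sigma
\langle \wh{\zeta}(\sigma), Z(\sigma) v \rangle \rd\sigma \Bigr|
\leq e^{T/2} \|\zeta\| \, \|z\|_{L^2(\Sigma)} \|v\|.
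\]
Such vectors $\zeta$ are dense in $\h \otimes \fock$.
\end{proof}

\subsection{QS cocycles and ordered products}

\begin{defn}
Let $\psi$ be a generator over $\khat$. Its \emph{QS cocycle} $k^\psi$
\cite{LiW01} is the unique adapted family of operators $k^\psi_t(a)$,
defined on the span of the vectors $u \otimes \ev(f)$, linear in
$a \in \V$ and weakly measurable in $t \in \R_+$, with the following
two properties. First, each map
$k^\psi_t(\cdot) E_{\ev(f)} : \V \to B(\h; \h \otimes \fock)$ is
bounded, locally uniformly in $t$. Second, for all $f$ and $g$, the
maps $\kappa_t := E^{\ev(g)} k^\psi_t(\cdot) E_{\ev(f)}$ satisfy
\begin{equation}\label{eqn:qsde}
\kappa_t(a) = e^{\langle g, f \rangle} a + \int_0^t
\kappa_s\bigl( \psi^{\omega + g(s)}_{\omega + f(s)}(a) \bigr) \rd s
\end{equation}
in the weak operator sense. Nothing else about $k^\psi$ will be used.
\end{defn}

\begin{notn}
Let $\Sigma_\tau$ consist of those $\sigma \in \Sigma$ with at most
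one point in each cell. For a Bochner-integrable function
$L : \R_+ \to B(\V)$, let
$L(\sigma) := L(s_1) \circ \cdots \circ L(s_l)$, with
$L(\emptyset) := I_\V$. Note that
$\int_\Sigma \|L(\sigma)\| \rd\sigma \leq \exp \int \|L\| < \infty$.
\end{notn}

\begin{lem}\label{lem:products}
If $L$ is as above and $\lambda \in L^1(\R_+)$ then
\begin{align}
\int_\Sigma (L + \lambda I_\V)(\sigma) \rd\sigma & =
e^{\int \lambda} \int_\Sigma L(\sigma) \rd\sigma \label{eqn:scalar} \\
\mbox{and} \qquad \int_{\Sigma_\tau} L(\sigma) \rd\sigma & =
\Bigl( I_\V + \int_{J_0} L \Bigr) \circ
\Bigl( I_\V + \int_{J_1} L \Bigr) \circ \cdots. \label{eqn:cells}
\end{align}
\end{lem}
\begin{proof}
The first integrand is
$\sum_{\alpha \subseteq \sigma} L(\alpha)
\prod_{s \in \sigma \setminus \alpha} \lambda(s)$.
Up to a null set, a product of two simplices is the disjoint union of
the simplices obtained by interleaving their coordinates. So the
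integral equals
$\int_\Sigma \int_\Sigma L(\alpha) \prod_{s \in \beta} \lambda(s)
\rd\beta \rd\alpha$,
which gives (\ref{eqn:scalar}). For (\ref{eqn:cells}), multiply out
the right-hand side: each term is the integral of $L(\sigma)$ over
those $\sigma \in \Sigma_\tau$ which occupy a given finite set of
cells. All these sums converge absolutely.
\end{proof}

\section{Random-walk convergence}\label{sec:conv}

\begin{defn}
Let $G$ be a generator over $\khat$ and let $\tau > 0$. The
\emph{embedded walk} is given by
\[
K^{G,\tau}_t(a) := (I_\h \otimes D_\tau)^* ( G^{(p)}(a) \otimes I )
(I_\h \otimes D_\tau), \qquad \mbox{where }
p := \lfloor t / \tau \rfloor
\]
and $G^{(p)}(a)$ acts on $\h$ and the first $p$ factors of $\Gamma$.
Let $\lfloor t \rfloor_\tau := p \tau$. With
$\Delta := I_\h \otimes P$, $\Delta^\perp := I - \Delta$ and
$S_\tau := \tau^{-1/2} \Delta^\perp + \Delta$, the
\emph{modification} of $G$ is the generator
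\[
m(G,\tau) : a \mapsto S_\tau ( G(a) - a \otimes I_\khat ) S_\tau.
\]
\end{defn}

\begin{notn}
For a generator $\theta$ over $\khat$, let
$\theta_+(a) := \theta(a) + a \otimes P$ and
\[
\theta[t,\sigma](a) :=
\theta_+^{(j)}(a) \otimes P^{\otimes (\#\sigma - j)},
\qquad \mbox{where } j := \#( \sigma \cap [0,t[ \, ).
\]
Thus the walk generated by $\theta_+$ takes one step for each point of
$\sigma$ before time~$t$.
\end{notn}

\begin{lem}\label{lem:formulae}
Let $\psi$ and $G$ be generators over $\khat$ and let
$\phi := m(G,\tau)$. If $t \in [0,T]$, $a \in \V$ and
$f$, $g \in L^2(\R_+;\kk)$ then
\begin{align}
E^{\ev(g)} k^\psi_t(a) E_{\ev(f)} & = \int_\Sigma
E^{\wh{g}(\sigma)} \, \psi[t,\sigma](a) \, E_{\wh{f}(\sigma)}
\rd\sigma \label{eqn:cocycle} \\
\mbox{and} \qquad E^{\ev(g)} K^{G,\tau}_t(a) E_{\ev(f)} & =
\int_{\Sigma_\tau} E^{\wh{g}(\sigma)} \,
\phi[\lfloor t \rfloor_\tau, \sigma](a) \, E_{\wh{f_\tau}(\sigma)}
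\rd\sigma. \label{eqn:walk}
\end{align}
\end{lem}
\begin{proof}
By (\ref{eqn:entries}), the integrand in (\ref{eqn:cocycle}) is
$L(\sigma)(a)$, where
\[
L(s) := L_0(s) + \langle g(s), f(s) \rangle I_\V
\qquad \mbox{and} \qquad
L_0(s) := 1_{[0,t[}(s) \, \psi^{\wh{g}(s)}_{\wh{f}(s)}.
\]
Iteration of (\ref{eqn:qsde}) shows that
$\kappa_t = e^{\langle g, f \rangle}
\int_\Sigma L_0(\sigma) \rd\sigma$,
since the remainder after $l$ steps has norm at most
$\sup_{s \leq t} \|\kappa_s\| \, ( \int \|L_0\| )^l / l!$. Now
(\ref{eqn:cocycle}) follows from~(\ref{eqn:scalar}).

Similarly, the integrand in (\ref{eqn:walk}) is $L'(\sigma)(a)$, where
$L'$ is defined like $L$ but with
$(\phi, \lfloor t \rfloor_\tau, f_\tau)$ in place of $(\psi, t, f)$.
Let $x_i := \omega + \tau^{1/2} g_{(i)}$ and
$y_i := \omega + \tau^{1/2} f_{(i)}$. Since
$S_\tau^{-1} E_{y_i} = \tau^{1/2} E_{\omega + f_{(i)}}$, and likewise
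for $x_i$,
\[
G^{x_i}_{y_i} = \langle x_i, y_i \rangle I_\V +
\tau \phi^{\omega + g_{(i)}}_{\omega + f_{(i)}},
\qquad \mbox{with} \quad \langle x_i, y_i \rangle =
1 + \tau \langle g_{(i)}, f_{(i)} \rangle.
\]
Thus $I_\V + \int_{J_i} L'$ equals $G^{x_i}_{y_i}$ if
$i < p = \lfloor t / \tau \rfloor$, and
$\langle x_i, y_i \rangle I_\V$ if $i \geq p$. By (\ref{eqn:entries}),
the left-hand side of (\ref{eqn:walk}) is
\[
G^{x_0}_{y_0} \circ \cdots \circ G^{x_{p-1}}_{y_{p-1}}(a)
\prod_{i \geq p} \langle x_i, y_i \rangle,
\]
so (\ref{eqn:walk}) follows from (\ref{eqn:cells}).
\end{proof}

\begin{thm}\label{thm:conv}
Let $G_n$ and $\psi$ be generators over $\khat$. Suppose that
$\tau_n \to 0+$ and that $\phi_n := m(G_n,\tau_n) \to \psi$ in mode
\textup{(a)}, \textup{(b)} or \textup{(c)}. Then, for the
corresponding seminorm,
\[
\lim_{n \to \infty} \sup_{t \in [0,T]}
\bigl| ( K^{G_n,\tau_n}_t - k^\psi_t )(\cdot) E_{\ev(f)} \bigr| = 0
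\qquad \forall\, f \in L^2(\R_+;\kk).
\]
\end{thm}
\begin{proof}
As $(\phi_n)_+ \to \psi_+$ in the same mode, Lemma~\ref{lem:powers}
applies to these maps; let $C$ be the constant it provides. If
\[
W_n(t,\sigma) := 1_{\Sigma_{\tau_n}}(\sigma) \,
\phi_n[\lfloor t \rfloor_{\tau_n}, \sigma]
\qquad \mbox{and} \qquad
\eta_n(t,\sigma) := \bigl| W_n(t,\sigma) - \psi[t,\sigma] \bigr|
\]
then $|W_n(t,\sigma)| \leq C^{\#\sigma}$ and
$\eta_n(t,\sigma) \leq 2 C^{\#\sigma}$. On each simplex,
$\eta_n(t,\cdot)$ is a simple function. By Lemma~\ref{lem:formulae},
Lemma~\ref{lem:cs} may be applied with
$X = ( K^{G_n,\tau_n}_t - k^\psi_t )(a) E_{\ev(f)}$ and
\[
Z(\sigma) =
W_n(t,\sigma)(a) E_{\wh{f_{\tau_n}}(\sigma) - \wh{f}(\sigma)} +
\bigl( W_n(t,\sigma) - \psi[t,\sigma] \bigr)(a) E_{\wh{f}(\sigma)}.
\]
In mode (c), take $a$ to be a $q \times q$ matrix over $\V$, apply the
maps entrywise and replace $\h$ by $\C^q \otimes \h$. In every mode,
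it follows that
\begin{multline}\label{eqn:estimate}
e^{-T/2}
\bigl| ( K^{G_n,\tau_n}_t - k^\psi_t )(\cdot) E_{\ev(f)} \bigr| \\
\leq \Bigl( \int_\Sigma C^{2\#\sigma}
\| \wh{f_{\tau_n}}(\sigma) - \wh{f}(\sigma) \|^2 \rd\sigma
\Bigr)^{1/2} + \Bigl( \int_\Sigma \eta_n(t,\sigma)^2
\| \wh{f}(\sigma) \|^2 \rd\sigma \Bigr)^{1/2}.
\end{multline}
By (\ref{eqn:exp}) and the identity
$\langle f_\tau, f \rangle = \|f_\tau\|^2$, the first integral equals
\[
e^{C^2 ( T + \|f\|^2 )} - e^{C^2 ( T + \|f_{\tau_n}\|^2 )},
\]
which does not depend on $t$ and tends to zero.

It remains to show that the second integral tends to zero along any
sequence of times $t_n \in [0,T]$. Passing to subsequences, it may be
assumed that $t_n \to t$. Almost every $\sigma$ omits the point $t$;
fix such a set and let $j := \#( \sigma \cap [0,t[ \, )$. If $n$ is
large then $\sigma \in \Sigma_{\tau_n}$, and $\sigma$ has exactly $j$
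points before each of $t_n$ and $\lfloor t_n \rfloor_{\tau_n}$. Hence
\[
\eta_n(t_n,\sigma) \leq
\bigl| (\phi_n)_+^{(j)} - \psi_+^{(j)} \bigr| \to 0.
\]
The integrand is at most $4 C^{2\#\sigma} \|\wh{f}(\sigma)\|^2$, which
is integrable by (\ref{eqn:exp}), so dominated convergence completes
the proof.
\end{proof}

\begin{rem}
Even the existence of $k^\psi$ comes from this argument. The estimate
in the proof of Lemma~\ref{lem:cs} shows that the right-hand side of
(\ref{eqn:cocycle}) defines a bounded map
$k^\psi_t(\cdot) E_{\ev(f)}$, with a bound uniform in $t \in [0,T]$.
Its matrix elements
$e^{\langle g, f \rangle} \int_\Sigma L_0(\sigma) \rd\sigma$ do not
depend on $T$, are those of an adapted process and
satisfy~(\ref{eqn:qsde}).
\end{rem}

\section{Thermal walks}\label{sec:thermal}

\begin{notn}
Let $\rho$ be a faithful normal state on $B(\KK)$; its existence
forces the Hilbert space $\KK$ to be separable. From now on,
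$(\khat, \pi, \omega)$ is the GNS representation of~$\rho$. Thus $\pi$
is normal and unital, and $\khat$ is finite dimensional exactly when
$\KK$ is.

Let $d$ be a conditional expectation on $B(\KK)$ with
$\rho \circ d = \rho$. It is a completely positive idempotent, and it
is normal because $\rho$ is faithful and normal. Set
\[
\ppi := I_{B(\h)} \otW \pi, \qquad \delta := I_{B(\h)} \otW d
\qquad \mbox{and} \qquad \delta^\perp := I - \delta.
\]
These maps are completely bounded. They also respect matrix spaces
over $\V$, since an operator lies in such a space if and only if all
its slices by normal functionals lie in~$\V$.
\end{notn}

\begin{defn}
If $\Phi$ is a generator over $\KK$ then the walk with generator
$\Phi$ and \emph{particle state} $\rho$ is the one generated by
$\ppi \circ \Phi$. For $\tau > 0$, let
\[
m_d(\Phi,\tau)(a) := ( \tau^{-1} \delta + \tau^{-1/2} \delta^\perp )
( \Phi(a) - a \otimes I_\KK ) \qquad \forall\, a \in \V.
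\]
\end{defn}

The following is \cite[Theorem~3.9]{Blt10b}.

\begin{thm}\label{thm:main}
Let $\Phi_n$ and $\Psi$ be generators over $\KK$, let $\tau_n \to 0+$
and set $\Theta_n := m_d(\Phi_n,\tau_n)$. The formula
\[
\psi(a) := \Delta^\perp \ppi( \Psi(a) ) \Delta^\perp +
\Delta \, \ppi( \delta^\perp( \Psi(a) ) ) \Delta^\perp +
\Delta^\perp \ppi( \delta^\perp( \Psi(a) ) ) \Delta
\]
defines a generator over $\khat$, which is completely bounded if
$\Psi$ is. For any $f \in L^2(\R_+;\kk)$, the maps
\[
R_{n,t} := ( K^{\ppi \circ \Phi_n, \tau_n}_t - k^\psi_t )(\cdot)
E_{\ev(f)}
\]
behave as follows when $n \to \infty$.
\begin{itemize}
\item[\textup{(i)}] If
$\Theta_n \otM I_{B(\KK)} \to \Psi \otM I_{B(\KK)}$ strongly then
$\sup_{t \in [0,T]} \|R_{n,t}(a)\| \to 0$ for all $a \in \V$.
\item[\textup{(ii)}] If $\|\Theta_n - \Psi\|_{\KK\rb} \to 0$ then
$\sup_{t \in [0,T]} \|R_{n,t}\|_{\khat\rb} \to 0$.
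\item[\textup{(iii)}] If $\Phi_n$ and $\Psi$ are completely bounded
and $\|\Theta_n - \Psi\|_\cb \to 0$ then
$\sup_{t \in [0,T]} \|R_{n,t}\|_\cb \to 0$.
\end{itemize}
\end{thm}
\begin{proof}
For $A \in B(\h \otimes \KK)$, write $A_1 := \ppi(\delta(A))$ and
$A_2 := \ppi(\delta^\perp(A))$, and let
\[
Q_r(A) := ( \Delta^\perp + r \Delta ) A_1 ( \Delta^\perp + r \Delta )
+ \Delta A_2 \Delta^\perp + \Delta^\perp A_2 \Delta
+ r \Delta A_2 \Delta.
\]
Since $E^\omega A_2 E_\omega$ is the slice of $A$ by
$\rho - \rho \circ d = 0$, the corner $\Delta^\perp A_2 \Delta^\perp$
vanishes. Furthermore,
$\Phi_n(a) - a \otimes I_\KK =
( \tau_n \delta + \tau_n^{1/2} \delta^\perp )( \Theta_n(a) )$,
because $\delta$ is idempotent. Hence
\begin{equation}\label{eqn:scaling}
m( \ppi \circ \Phi_n, \tau_n ) = Q_{\sqrt{\tau_n}} \circ \Theta_n
\qquad \mbox{and} \qquad \psi = Q_0 \circ \Psi.
\end{equation}
Now $Q_r$ is a polynomial in $r$ whose coefficients are completely
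bounded and respect matrix spaces. This gives the claims about $\psi$.
It also shows that if $\Theta_n \to \Psi$ in one of the three modes
then $m( \ppi \circ \Phi_n, \tau_n ) \to \psi$ in the same mode.
Theorem~\ref{thm:conv} therefore yields (iii), by mode~(c), and also
(i) and (ii) when $\dim \KK < \infty$, by modes (a) and (b).

If $\dim \KK = \infty$ then (ii) is the same as (iii), and it suffices
to show that the hypothesis of (i) implies that of (iii). Let
$\chi_n := \Theta_n - \Psi$ and choose a $q_n \times q_n$ matrix $a_n$
over $\V$, of norm at most one, whose entrywise image under $\chi_n$
has norm at least $\frac12 \|\chi_n\|_\cb$. Identify $\KK$ with
$\bigoplus_n \C^{q_n}$. As $\V$ is closed, $A := \bigoplus_n a_n$ lies
in $\V \otM B(\KK)$, and compression to the $n$th summand shows that
\[
\|\chi_n\|_\cb \leq 2 \, \| ( \chi_n \otM I_{B(\KK)} )(A) \| \to 0.
\qedhere
\]
\end{proof}

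\begin{rem}
Thermalisation is the identity $\Delta \psi(\cdot) \Delta = 0$.
Theorem~\ref{thm:conv} allows a non-zero gauge part, and together with
the last paragraph of the proof above it gives
\cite[Theorem~7.6]{Blt10a}. (If $\khat$ is not separable, add a zero
summand to $A$.) It therefore also supplies the convergence theorem on
which the extension to arbitrary normal states \cite{Blt12} depends.
\end{rem}

\section{Examples}\label{sec:egs}

In this section $T > 0$ and convergence is in mode (c).

\begin{exmp}\label{eg:rate}
Let $f$ be a step function with finitely many steps. Then the supremum
in Theorem~\ref{thm:conv} is
$O( \|\phi_n - \psi\|_\cb + \tau_n^{1/2} )$.

Indeed, the first integral in (\ref{eqn:estimate}) is
$O( \|f - f_{\tau_n}\|^2 ) = O(\tau_n)$. For the second, let
$l = \#\sigma$. If $\sigma$ lies in $\Sigma_{\tau_n}$ and does not
meet $[ \lfloor t \rfloor_{\tau_n}, t [$ then
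$\eta_n(t,\sigma) \leq l C^l \|\phi_n - \psi\|_\cb$, by telescoping.
Otherwise, one of the $l$ points of $\sigma$ lies either in that
interval or in the cell of another point. The integral of
$\|\wh{f}(\sigma)\|^2$ over such $l$-point sets is at most
\[
l^2 \, \tau_n \|\wh{f}\|_\infty^2 \, \|\wh{f}\|^{2(l-1)} / l!.
\]
Multiplying by $4 C^{2l}$ and summing over $l \geq 1$ gives
$O(\tau_n)$, uniformly in $t$, as required. By (\ref{eqn:scaling}),
the supremum in Theorem~\ref{thm:main}(iii) is therefore
$O( \|\Theta_n - \Psi\|_\cb + \tau_n^{1/2} )$.
\end{exmp}

\begin{exmp}
As in \cite[Section~4]{Blt10b}, which includes the model of Attal and
Joye, let $H_{\mathrm{d}} = \delta(H_{\mathrm{d}})$ and
$H_{\mathrm{o}} = \delta^\perp(H_{\mathrm{o}})$ be self-adjoint
elements of $B(\h \otimes \KK)$. For $a \in \V = B(\h)$, let
\begin{align*}
\Phi_n(a) & := ( a \otimes I_\KK ) \exp(
-\mathrm{i} \tau_n H_{\mathrm{d}}
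- \mathrm{i} \tau_n^{1/2} H_{\mathrm{o}} ) \\
\mbox{and} \qquad \Psi(a) & := ( a \otimes I_\KK ) \bigl(
-\mathrm{i} H_{\mathrm{d}} - \mathrm{i} H_{\mathrm{o}}
- \tfrac12 \delta( H_{\mathrm{o}}^2 ) \bigr).
\end{align*}
Expanding the exponential shows that
$\|\Theta_n - \Psi\|_\cb = O(\tau_n^{1/2})$. Thus, for $f$ as in
Example~\ref{eg:rate}, these walks converge at the rate
$\tau_n^{1/2}$.
\end{exmp}

\begin{exmp}
No faster rate is possible if the limit has a creation term, that is,
if $\psi^x_\omega(a) \neq 0$ for some $a \in \V$ and some unit vector
$x \in \kk$. To see this, let $t = \tau / 2$, $f = 0$ and
$g = t^{-1/2} 1_{[0,t[} \, x$, so that $\|\ev(g)\| = e^{1/2}$. The
walk has not yet taken a step, so
$E^{\ev(g)} K^{G,\tau}_t(a) E_{\ev(0)} = a$ for any generator $G$,
whereas (\ref{eqn:qsde}) gives
\[
E^{\ev(g)} k^\psi_t(a) E_{\ev(0)} =
\exp( t \psi^\omega_\omega + t^{1/2} \psi^x_\omega )(a) =
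a + t^{1/2} \psi^x_\omega(a) + O(t).
\]
\end{exmp}

\end{document}
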